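\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\A{\EuScript{A}}
\def\B{\EuScript{B}}
\def\M{\mathcal M}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\dist{\operatorname{dist}}
\def\Lip{\operatorname{Lip}}
\def\Diff{\operatorname{Diff}}
\def\Id{\operatorname{Id}}
\def\e{\epsilon}
\def\a{\alpha}
\def\la{\lambda}
\def\ph{\varphi}

\begin{document}

\title[A short proof of conjugacy from periodic data]
{A short proof of conjugacy from periodic data \\ for diffeomorphism cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sadovskaya proved that two bunched diffeomorphism cocycles over a hyperbolic system are conjugate if their periodic data are conjugate by maps that are H\"older continuous, in the $C^0$ distance, at one periodic point. We give a short self-contained proof. The conjugacy is obtained from a single limit formula, and all estimates of derivatives come from two consequences of the chain rule. Bunching is needed only for the first derivatives.
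\end{abstract}

\maketitle

\section{Introduction and statement of the result}

This paper concerns the main theorem of \cite{S26}, which passes from conjugacy of the periodic data of two diffeomorphism cocycles to conjugacy of the cocycles themselves. We prove it by a shorter route and under somewhat weaker assumptions.

Throughout, $\M$ is a closed connected manifold and $(X,f)$ is a \emph{hyperbolic system} in the sense of \cite{S26}. Thus $f$ is a transitive Anosov diffeomorphism of a closed connected manifold, the restriction of a diffeomorphism to a mixing locally maximal hyperbolic set, or a mixing subshift of finite type. The number $0<\la<1$ bounds the contraction of $f$ along stable sets and of $f^{-1}$ along unstable sets.

A map $x\mapsto \A_x$ from $X$ to $\Diff^q(\M)$ generates a \emph{cocycle} by the rules
$$
\A^0_x=\Id,\qquad \A^1_x=\A_x,\qquad \A^{m+n}_x=\A^m_{f^nx}\circ\A^n_x\quad (m,n\in\Z).
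$$
The cocycle is called H\"older continuous if its generator is. A \emph{conjugacy} between cocycles $\A$ and $\B$ is a family of diffeomorphisms $\Psi_x$ with
\begin{equation}\label{conj}
\A_x\circ\Psi_x=\Psi_{fx}\circ\B_x\quad\text{for all }x\in X.
\end{equation}
If $f^np=p$, then $\Psi_p$ conjugates the return maps $\A^n_p$ and $\B^n_p$. The question is when such conjugacies of the return maps suffice to produce $\Psi$.

The question goes back to Liv\v{s}ic \cite{Liv}, who settled the abelian case. Pairs of non-abelian cocycles were treated by Parry \cite{Pa99} for compact groups and by Schmidt \cite{Sch} under a bounded distortion condition. For fiber bunched matrix cocycles with equal periodic data the answer is due to Backes \cite{Ba15} and Sadovskaya \cite{S15}, and the latter paper also allows conjugate data. Backes and Kocsard \cite{BK} proved the result for dominated diffeomorphism cocycles with equal data. Conjugate data for such cocycles were considered in \cite{S26}.

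We write $\Lip$ for the Lipschitz constant and $\|\cdot\|_0$ for the uniform norm, see Section~\ref{norms}.

\begin{theorem}\label{main}
Let $k\in\N$ and $k<r<q<k+1$. Let $\A$ and $\B$ be $\beta$-H\"older continuous $\Diff^q(\M)$-valued cocycles over a hyperbolic system $(X,f)$, and set $\a=\beta(q-r)$. Assume that there are $K\ge1$ and $\sigma>1$ with $\sigma^{2q}\la^\a<1$ such that
\begin{equation}\label{bunch}
\Lip(\A^n_x)\le K\sigma^{|n|}\quad\text{and}\quad \Lip(\B^n_x)\le K\sigma^{|n|}
\quad\text{for all }x\in X,\ n\in\Z.
\end{equation}
Assume that each periodic point $p$ has a homeomorphism $\Phi_p$ of $\M$ with
\begin{equation}\label{per}
\A^n_p\circ\Phi_p=\Phi_p\circ\B^n_p\quad\text{whenever }f^np=p.
\end{equation}
Finally, assume that there is a periodic point $p_0$ with $\Phi_{p_0}\in\Diff^q(\M)$ and
\begin{equation}\label{hold}
\|\Phi_p-\Phi_{p_0}\|_0\le c\,\dist(p,p_0)^\beta\quad\text{for all periodic $p$ near $p_0$}.
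\end{equation}

Then $\A$ and $\B$ have a conjugacy $\Psi:X\to\Diff^r(\M)$ with $\Psi_{p_0}=\Phi_{p_0}$. For every $k<t<r$, it is H\"older continuous with exponent $\a(r-t)$ as a map to $\Diff^t(\M)$.
\end{theorem}

This contains \cite[Theorem 1.1]{S26}. There the $C^r$ norms of $\A^n_x$, $\B^n_x$ and their inverses are assumed to be at most $K\sigma^n$, with $\sigma^{2(1+r)}\la^\a<1$. Our bunching assumption follows, because $q<1+r$. The H\"older exponent obtained in \cite{S26} is $\a(r-t)$ if $\Phi_{p_0}=\Id$, and the smaller number $\a(r-t)^2(q-t)$ in general. We do not discuss the two further results of \cite{S26} on constant cocycles.

\vskip.2cm
Section 2 collects the properties of the base and proves the estimates we need, including the existence of holonomies. Section 3 proves the theorem. The only results quoted without proof are three classical properties of hyperbolic systems and standard facts about H\"older norms.

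The argument is shorter than that of \cite{S26} for two reasons. First, we define $\Psi_x$ as the limit of
$$
(\A^n_x)^{-1}\circ\Phi_{p_0}\circ\B^n_x
$$
along the times $n$, of either sign, at which $f^nx$ approaches $p_0$. This formula makes \eqref{conj} automatic, whatever the period of $p_0$. So we need neither the normalization $\Phi_{p_0}=\Id$ nor the passage to an iterate of $f$ and back, which requires a second closing argument \cite[Sections 3.1 and 3.4]{S26}. Second, we estimate the \emph{linear} operators $\ph\mapsto\ph\circ g$ on vector-valued functions instead of distances in the diffeomorphism group. The resulting inequalities have no smallness conditions, and they reduce the construction of holonomies to one geometric series. They replace Lemmas 2.3--2.5 of \cite{S26} and the holonomy theorem imported there from \cite{S19}.

Several ingredients are known. Building the conjugacy on homoclinic points and extending it by continuity is the strategy of \cite{Pa99,Sch,Ba15,S15,BK,S26}. For equal data and a fixed point, the comparison of the two halves of a closed orbit in Section~\ref{agree} appears in \cite[Section 4]{BK}. The use of a finite net in Section~\ref{extend} follows \cite{S26}, and holonomies are obtained as limits of Cauchy sequences, as in \cite{BK,S19}. In Lemma~\ref{chain}, part (i) is an inequality of Lasota--Yorke type \cite{LY} and part (ii) is a version of \cite[Proposition 6.2]{dlLO}. Lemma~\ref{growth} is a H\"older space counterpart of \cite[Lemma 5.5]{LW}.

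\section{Preliminaries}

\subsection{Hyperbolic systems}\label{base}
The stable set $W^s(x)$ consists of the points $y$ with $\dist(f^nx,f^ny)=O(\la^n)$ as $n\to+\infty$. The unstable set $W^u(x)$ is defined in the same way using $f^{-1}$. There are constants $c_0,\e_0>0$ for which the following hold; see \cite[Sections 6.4 and 18.3]{KtH} and \cite[Chapter 3]{Bo}.

\begin{itemize}
\item[\bf(P1)] \emph{Local product structure.} If $\dist(x,y)<\e_0$, then there is $z\in X$ such that, for all $n\ge0$, both $\dist(f^nx,f^nz)$ and $\dist(f^{-n}y,f^{-n}z)$ are at most $c_0\la^n\dist(x,y)$.
\vskip.1cm
\item[\bf(P2)] \emph{Closing.} If $a<b$ and $\delta=\dist(f^ax,f^bx)<\e_0$, then there is $p\in X$ with $f^ap=f^bp$ and $\dist(f^ix,f^ip)\le c_0\delta$ for $a\le i\le b$.
\vskip.1cm
\item[\bf(P3)] \emph{Density.} If $p$ is periodic, then $W^s(p)\cap W^u(p)$ is dense in $X$.
\end{itemize}

\subsection{Norms and distances}\label{norms}
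We embed $\M$ smoothly in some $\R^d$ and regard self-maps of $\M$ as $\R^d$-valued functions, so that they can be subtracted. Lipschitz and H\"older constants refer to the Euclidean distance, which on $\M$ is Lipschitz equivalent to any Riemannian one.

Let $\pi$ be the nearest point projection of a tubular neighborhood onto $\M$. For $\ph:\M\to\R^d$, let $D^j\ph$ be the restriction to $\M$ of the $j$-th derivative of $\ph\circ\pi$. Then the Euclidean chain rule applies, and $|D\ph|\le\Lip(\ph)$. For $k<\nu<k+1$ put
$$
\|\ph\|_0=\sup|\ph|,\qquad \|\ph\|_k=\max_{0\le j\le k}\sup|D^j\ph|,\qquad
\|\ph\|_\nu=\|\ph\|_k+[D^k\ph]_{\nu-k},
$$
where $[\,\cdot\,]_\eta$ is the $\eta$-H\"older constant. These norms are equivalent to the usual ones defined by charts, and $C^\nu(\M,\R^d)$ is a Banach space. For $k<t<\nu$ and $\e>0$ we have the standard interpolation inequalities \cite[Theorem A.5]{Ho}
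\begin{equation}\label{interp}
\|\ph\|_k\le\e\|\ph\|_\nu+C_\e\|\ph\|_0,\qquad
\|\ph\|_t\le C\,\|\ph\|_k^{\frac{\nu-t}{\nu-k}}\,\|\ph\|_\nu^{\frac{t-k}{\nu-k}}.
\end{equation}

On $\Diff^\nu(\M)$ we use the distance
$$
d_\nu(g,h)=\|g-h\|_\nu+\|g^{-1}-h^{-1}\|_\nu .
$$
For nearby elements of a bounded set, it is Lipschitz equivalent to the distance used in \cite[Section 2.2]{S26}, so both give the same notion of H\"older continuity. As $X$ is compact, the generator of $\A$ satisfies
\begin{equation}\label{gen}
\|\A_x\|_q+\|(\A_x)^{-1}\|_q\le C,\qquad d_q(\A_x,\A_y)\le C\dist(x,y)^\beta
\end{equation}
for all $x,y\in X$, and so does that of $\B$. The letter $C$ denotes constants that may change from line to line. Unless stated otherwise, they do not depend on points of $X$ or on $n$.

\subsection{Estimates for compositions}

\begin{lemma}\label{chain}
Given $k<t<\nu<k+1$ and $R>0$, there is $C$ with the following property. If $\ph\in C^\nu(\M,\R^d)$ and $g,h:\M\to\M$ satisfy $\|g\|_\nu,\|h\|_\nu\le R$, then
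\begin{itemize}
\item[(i)] $\|\ph\circ g\|_\nu\le(\Lip(g)^\nu+1)\,\|\ph\|_\nu+C\|\ph\|_0$, and in particular $\|\ph\circ g\|_\nu\le C\|\ph\|_\nu$;
\vskip.1cm
\item[(ii)] $\|\ph\circ g-\ph\circ h\|_t\le C\,\|\ph\|_\nu\,\|g-h\|_k^{\nu-t}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta=\nu-k$. For $1\le j\le k$ the chain rule gives
\begin{equation}\label{faa}
D^j(\ph\circ g)=\sum_{i=1}^j\,(D^i\ph\circ g)\,Q_{ij}(g),
\end{equation}
where the $Q_{ij}(g)$ are universal polynomials in $Dg,\dots,D^kg$, and $Q_{kk}(g)=(Dg)^{\otimes k}$. The $Q_{ij}(g)$ have $C^\eta$ norm at most $C$. For $i<k$ we also have $\Lip(D^i\ph)\le C\|\ph\|_k$.

(i) We estimate $\|\ph\circ g\|_\nu$ by \eqref{faa} and the product rule for H\"older constants. Every term is at most $C\|\ph\|_k$, except for
$$
[D^k\ph\circ g]_\eta\,\sup|Dg|^k\le\Lip(g)^{\eta+k}\,[D^k\ph]_\eta .
$$
Thus $\|\ph\circ g\|_\nu\le\Lip(g)^\nu\|\ph\|_\nu+C\|\ph\|_k$. Now use the first inequality in \eqref{interp} with $\e=1/C$.

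(ii) Let $\delta=\|g-h\|_k\le 2R$. We have $|D^i\ph\circ g-D^i\ph\circ h|\le C\|\ph\|_\nu\,\delta^\eta$ for $0\le i\le k$, and $|Q_{ij}(g)-Q_{ij}(h)|\le C\delta\le C\delta^\eta$. So \eqref{faa} gives
$$
\|\ph\circ g-\ph\circ h\|_k\le C\|\ph\|_\nu\,\delta^\eta .
$$
By (i), the $C^\nu$ norm of this difference is at most $C\|\ph\|_\nu$. The second inequality in \eqref{interp} now gives (ii).
\end{proof}

From now on $\A$ and $\B$ are as in Theorem~\ref{main}, and we fix
$$
\tau>\sigma^q\quad\text{such that}\quad\tau^2\la^\a<1 .
$$
The next two statements are formulated for $\A$ and apply equally to $\B$.

\begin{lemma}\label{growth}
For $\nu\in\{r,q\}$ and all $\ph\in C^\nu(\M,\R^d)$, $x\in X$ and $n\in\Z$,
$$
\|\ph\circ\A^n_x\|_\nu\le C\tau^{|n|}\|\ph\|_\nu .
$$
Taking $\ph=\Id$, we get $\|\A^n_x\|_q\le C\tau^{|n|}$.
\end{lemma}

\begin{proof}
Fix $N$ with $(K\sigma^N)^q+1\le\tau^N$. By \eqref{gen} and Lemma~\ref{chain}(i), the maps $\A^i_x$ with $|i|\le N$ form a bounded set in $C^q$. Then \eqref{bunch} and the same lemma give
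$$
\|\ph\circ\A^{\pm N}_x\|_\nu\le\tau^N\|\ph\|_\nu+C\|\ph\|_0 .
$$
Composition with a diffeomorphism on the right preserves $\|\ph\|_0$. Iterating, we therefore obtain
$$
\|\ph\circ\A^{\pm jN}_x\|_\nu\le\tau^{jN}\|\ph\|_\nu+C\|\ph\|_0\sum_{i=0}^{j-1}\tau^{iN}\le C\tau^{jN}\|\ph\|_\nu .
$$
A remaining factor $\A^i_x$ with $|i|<N$ changes only the constant.
\end{proof}

\subsection{Holonomies}
We will often use the following fact: if self-maps of $\M$ converge uniformly, $g_n\to g$ and $h_n\to h$, and $g$ is continuous, then $g_n\circ h_n\to g\circ h$ uniformly.

\begin{proposition}\label{hol}
If $\dist(f^nx,f^ny)\le\delta\la^n$ for all $n\ge0$, then the limit
$$
H^{\A,s}_{x,y}=\lim_{n\to+\infty}(\A^n_y)^{-1}\circ\A^n_x
$$
exists in $C^r$. It is a $C^r$ diffeomorphism with inverse $H^{\A,s}_{y,x}$, and
$$
\|H^{\A,s}_{x,y}-\Id\|_r\le C\delta^\a .
$$
If $\dist(f^{-n}x,f^{-n}y)\le\delta\la^n$ for all $n\ge0$, the same is true of the limit $H^{\A,u}_{x,y}$ taken as $n\to-\infty$.
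\end{proposition}

\begin{proof}
Let $H_n=(\A^n_y)^{-1}\circ\A^n_x$ and $\ph_n=(\A^{n+1}_y)^{-1}=\A^{-n-1}_{f^{n+1}y}$. Then
$$
H_{n+1}-H_n=(\ph_n\circ\A_{f^nx}-\ph_n\circ\A_{f^ny})\circ\A^n_x .
$$
Lemma~\ref{growth}, Lemma~\ref{chain}(ii) and \eqref{gen} give
$$
\|H_{n+1}-H_n\|_r\le C\tau^n\,\|\ph_n\|_q\,\|\A_{f^nx}-\A_{f^ny}\|_k^{q-r}\le C(\tau^2\la^\a)^n\,\delta^\a .
$$
Since $H_0=\Id$, summing over $n$ proves both the convergence and the estimate. Exchanging $x$ and $y$ shows that $H_n^{-1}$ converges too, and the two limits are inverse to each other. The case $n\to-\infty$ is the same argument with time reversed.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Two limits on a dense invariant set}\label{limits}
Let $O$ be the orbit of $p_0$ and $\ell$ its period. For $x\in X$ and $n\in\Z$ set
$$
F^n_x=(\A^n_x)^{-1}\circ\Phi_{p_0}\circ\B^n_x .
$$
Directly from this definition,
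\begin{align}
\A_x\circ F^n_x&=F^{n-1}_{fx}\circ\B_x, \label{shift}\\
F^n_y&=\big[(\A^n_y)^{-1}\circ\A^n_x\big]\circ F^n_x\circ\big[(\B^n_x)^{-1}\circ\B^n_y\big]. \label{move}
\end{align}

Let $S$ be the set of points $x$ that lie in $W^s(x^s)\cap W^u(x^u)$ for some $x^s,x^u\in O$. The points $x^s$ and $x^u$ are uniquely determined by $x$. The set $S$ is $f$-invariant, and it is dense by (P3). We call $n$ a \emph{return time} of $x\in S$ if
$$
n>0\ \text{ and }\ f^nx^s=p_0,\qquad\text{or}\qquad n<0\ \text{ and }\ f^nx^u=p_0 .
$$
The return times of each sign form an arithmetic progression with step $\ell$. Along them, $\dist(f^nx,p_0)=O(\la^{|n|})$.

If $o\in O$ and $f^no=p_0$, then \eqref{per} at $p_0$ gives $F^{n+\ell}_o=F^n_o$. Hence $F^n_{x^s}$ is one and the same diffeomorphism for all positive return times $n$ of $x$. Apply \eqref{move} to the pair $x^s,x$ and use Proposition~\ref{hol}. It follows that $F^n_x$ converges uniformly to some $\Psi^s_x\in\Diff^r(\M)$ as $n\to+\infty$ along the return times. In the same way, it converges to some $\Psi^u_x\in\Diff^r(\M)$ as $n\to-\infty$ along the return times.

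\subsection{The two limits coincide}\label{agree}
Fix $x\in S$. In this subsection the constants may depend on $x$. For large $n$, choose return times $a<0<b$ with $n\le|a|,b<n+\ell$. Both $f^ax$ and $f^bx$ are within $C\la^n$ of $p_0$. So (P2) gives a point $p$ with $f^ap=f^bp=:p'$ such that
\begin{equation}\label{shadow}
\dist(f^ix,f^ip)\le C\la^n\ \text{ for }a\le i\le b,\qquad \dist(p',p_0)\le C\la^n .
\end{equation}
We have $\A^{b-a}_{p'}=\A^b_p\circ(\A^a_p)^{-1}$, and likewise for $\B$. Therefore \eqref{per} at $p'$ says precisely that
\begin{equation}\label{halves}
(\A^a_p)^{-1}\circ\Phi_{p'}\circ\B^a_p\;=\;(\A^b_p)^{-1}\circ\Phi_{p'}\circ\B^b_p .
\end{equation}
Denote this map by $G$. We show that it is close to both $F^a_x$ and $F^b_x$.

Let $m\in\{a,b\}$ and $L=2|m|+1$. Expanding the cocycles into generators and their inverses, write $F^m_x=g_1\circ\dots\circ g_L$. Write the corresponding side of \eqref{halves} as $G=h_1\circ\dots\circ h_L$ in the same way. Then $\|g_j-h_j\|_0\le C\la^{n\beta}$ for every $j$. This follows from \eqref{shadow}, together with \eqref{hold} for the middle factor and \eqref{gen} for the others.

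Each product $g_1\circ\dots\circ g_{j-1}$ has the form $\A^i_v$ or $\A^i_v\circ\Phi_{p_0}\circ\B^{i'}_w$ with $|i|,|i'|\le|m|$. By \eqref{bunch}, its Lipschitz constant is at most $C\sigma^{2n}$. Changing the factors one at a time, we get
$$
\|F^m_x-G\|_0\le\sum_{j=1}^L\Lip(g_1\circ\dots\circ g_{j-1})\,\|g_j-h_j\|_0\le Cn\,(\sigma^2\la^\beta)^n .
$$
Since $\sigma^2\la^\beta\le\sigma^{2q}\la^\a<1$, we conclude that $\|F^a_x-F^b_x\|_0\to0$ as $n\to\infty$. Thus $\Psi^s_x=\Psi^u_x$, and we call this map $\Psi_x$.

If $n>1$ is a return time of $x$, then $n-1$ is a return time of $fx$. So the limit of \eqref{shift} is the conjugacy equation \eqref{conj} on $S$. Also, $\Psi_{p_0}=F^0_{p_0}=\Phi_{p_0}$.

\subsection{Extension to $X$}\label{extend}
Let $x,y\in S$ with $\delta=\dist(x,y)<\e_0$, and let $z$ be given by (P1). Then $z\in S$. It has the same positive return times as $x$ and the same negative ones as $y$. We pass to the limit in \eqref{move}, forward for the pair $x,z$ and backward for the pair $z,y$. This gives
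\begin{equation}\label{local}
\Psi_y=g\circ\Psi_x\circ h,\quad\text{where}\quad
g=H^{\A,u}_{z,y}\circ H^{\A,s}_{x,z},\quad h=H^{\B,s}_{z,x}\circ H^{\B,u}_{y,z}.
\end{equation}
Proposition~\ref{hol}, Lemma~\ref{chain}(i) and the identity $g_1\circ g_2-\Id=(g_1-\Id)\circ g_2+(g_2-\Id)$ yield
\begin{equation}\label{small}
d_r(g,\Id)\le C\delta^\a\quad\text{and}\quad d_r(h,\Id)\le C\delta^\a .
\end{equation}

First let $x$ range over a finite $\e_0$-dense subset of $S$. Then \eqref{local}, \eqref{small} and Lemma~\ref{chain}(i) show that
\begin{equation}\label{bound}
\|\Psi_y\|_r+\|\Psi_y^{-1}\|_r\le C\quad\text{for all }y\in S .
\end{equation}
Now let $x,y\in S$ be arbitrary with $\delta=\dist(x,y)<\e_0$, and let $k<t<r$. By \eqref{local},
$$
\Psi_y-\Psi_x=(g-\Id)\circ\Psi_x\circ h+(\Psi_x\circ h-\Psi_x).
$$
In view of \eqref{small} and \eqref{bound}, Lemma~\ref{chain}(i) bounds the $C^r$ norm of the first term by $C\delta^\a$. Lemma~\ref{chain}(ii) bounds the $C^t$ norm of the second by $C\delta^{\a(r-t)}$. The same reasoning applies to $\Psi_y^{-1}=h^{-1}\circ\Psi_x^{-1}\circ g^{-1}$. Hence
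$$
d_t(\Psi_x,\Psi_y)\le C\dist(x,y)^{\a(r-t)} .
$$

Since $S$ is dense and $C^t(\M,\R^d)$ is complete, $x\mapsto\Psi_x$ and $x\mapsto\Psi_x^{-1}$ extend to $X$ with the same H\"older estimate. The extensions do not depend on $t$. By continuity, their values are mutually inverse self-maps of $\M$, and \eqref{conj} holds on all of $X$. The bound \eqref{bound} is preserved under $C^k$ limits, so $\Psi_x\in\Diff^r(\M)$ for every $x\in X$. This proves Theorem~\ref{main}. \qed

\end{document}
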